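\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The $\ca$-envelope of a semicrossed product]
{The $\ca$-envelope of a semicrossed product:\\ a short proof}
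\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kakariadis proved that each semicrossed product of a unital $\ca$-algebra by a unital $*$-endomorphism has as its $\ca$-envelope an explicit crossed product by $\bbZ$, or a full corner of one. We give a short proof of the whole theorem that uses no gauge actions, maximal dilations or $\ca$-correspondences. The main point is that, if $x$ lies in a boundary ideal and $v$ is the generating isometry, then the sequence $\nor{xv^n}$ is constant and tends to zero.

The same argument shows that a $*$-representation of the $\ca$-envelope is faithful as soon as it is isometric on the semicrossed product.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Our aim is to compute the $\ca$-envelopes of the semicrossed products of a $\ca$-algebra by elementary means. Throughout, $\C$ is a $\ca$-algebra with unit $e$, and $\ga$ is a unital $*$-endomorphism of $\C$, which need not be injective or surjective. A representation $\pi$ of $\C$ and an operator $V$ may be tied to $\ga$ by either of the relations
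\begin{align*}
\pi(c)V&=V\pi(\ga(c)) &&\text{(left covariance)},\\
V\pi(c)&=\pi(\ga(c))V &&\text{(right covariance)}.
\end{align*}
Letting $V$ range over contractions, isometries, co-isometries or unitaries gives eight universal operator algebras, the semicrossed products of $(\C,\ga)$. Such algebras originate with Arveson \cite{Arv} and Peters \cite{Pet84}; see \cite{DFKsurvey} for their history.

Kakariadis \cite[Theorems 3.6, 3.8 and 4.8]{Kak} identified their $\ca$-envelopes. For four of them the envelope is the crossed product $\C_\infty\rtimes_{\ga_\infty}\bbZ$ of the direct limit system. For the other four it is a full corner of $\B_\infty\rtimes_{\beta_\infty}\bbZ$, where $(\B,\beta)$ is obtained by adding a tail to $(\C,\ga)$. Injective systems had been treated by Peters \cite{Pet09} when $\C$ is commutative, and then by Kakariadis and Katsoulis \cite{KK1}.

The proof in \cite{Kak} deals with the two families separately. It quotes two dilation theorems \cite{MS06,Sta}, and runs a gauge-invariant uniqueness argument twice to embed the semicrossed product in the corner. It then uses the gauge invariance of the \v{S}ilov ideal to pass to the fixed point algebra, and analyses the finite stages of that inductive limit. Another proof \cite{KK2} combines tails for $\ca$-correspondences with the theorem of Katsoulis and Kribs \cite{KatKri}, which rests on the gauge-invariant uniqueness theorem for Cuntz--Pimsner algebras. The extensions to other semigroups by Davidson, Fuller and Kakariadis \cite{DFK} and by Humeniuk \cite{Hum} also go through isometric dilations, the Fock representation and gauge invariance. For commutative systems one can instead construct maximal dilations, as in \cite{DavRoy}, and appeal to \cite{DriMcC}.

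The proof given here has three short steps. We first write down a spanning set for the corner, in terms of $\C$ and an isometry $v$. Next, one telescoping sum compares an arbitrary contractive pair directly with the crossed product; this replaces both dilation theorems and both uniqueness arguments. Finally, let $x$ be in a boundary ideal. The elements $xv^n$ approach the semicrossed product, so they tend to zero. But a boundary ideal annihilates $1-vv^*$, so they all have the same norm as $x$. The second family of semicrossed products is then a special case of the first.

Several ingredients are borrowed. The system $(\B,\beta)$, which is part of the statement, comes from \cite{Kak,KK2} and is modelled on \cite{MuhTom}. The first step is essentially Humeniuk's argument for minimal automorphic dilations \cite[Section 3]{Hum}. The second is the Poisson kernel proof of von Neumann's inequality (see Popescu \cite{Pop}, and Muhly and Solel \cite{MS09} for covariant representations), combined with an extension of representations as in \cite[Section 2]{KK1}. The idea of moving elements of a crossed product into the semicrossed product by powers of the implementing \emph{unitary} is due to Peters \cite{Pet09}. What we add is the observation that boundary ideals annihilate $1-vv^*$. This makes his idea work for a proper isometry, and hence for every system.

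\subsection*{Structure of the paper}

Section \ref{definitions} contains the definitions and reduces right covariance to left covariance. The three steps are carried out in Section \ref{contractive}. Section \ref{coisometric} deduces the co-isometric and unitary cases, and Section \ref{overview} records some consequences. We do not revisit the applications to minimality in \cite[Section 6]{Kak}.

\subsection*{Notation}

Ideals are closed and two-sided. Representations of $\ca$-algebras are $*$-representations, possibly degenerate.

For a $*$-endomorphism $\beta$ of a $\ca$-algebra $\B$, let $\B_\infty$ be the direct limit of $\B\xrightarrow{\beta}\B\xrightarrow{\beta}\cdots$, and let $\beta_\infty$ be the automorphism that $\beta$ induces on it. When $\beta$ is injective we regard $\B$ as a subalgebra of $\B_\infty$. Then $\beta_\infty$ extends $\beta$, and $\bigcup_{n\geq0}\beta_\infty^{-n}(\B)$ is dense in $\B_\infty$.

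For the system $(\C,\ga)$, each canonical map $\C\to\C_\infty$ has kernel
\[
\R_\ga=\{c\in\C:\lim_n\nor{\ga^n(c)}=0\}.
\]
Thus $\ga$ induces an injective endomorphism $\dot\ga$ of $\C/\R_\ga$, and the direct limit of $(\C/\R_\ga,\dot\ga)$ is again $(\C_\infty,\ga_\infty)$.

Beyond elementary $\ca$-theory we use three standard facts.

\smallskip
\noindent(F1) \emph{Crossed products} \cite{Wil}. If $\gamma$ is an automorphism of a $\ca$-algebra $\A$, then $\A\rtimes_\gamma\bbZ$ contains $\A$ and is the closed span of the elements $U^na$, for $n\in\bbZ$ and $a\in\A$. Here $U$ is a unitary multiplier with $aU=U\gamma(a)$. A representation $\sigma$ of $\A$ on $L$ induces a representation $U^na\mapsto W^n\widehat\sigma(a)$ of $\A\rtimes_\gamma\bbZ$ on $L\otimes\ell^2(\bbZ)$, where
\[
W(\xi\otimes e_k)=\xi\otimes e_{k+1},\qquad
\widehat\sigma(a)(\xi\otimes e_k)=\sigma(\gamma^k(a))\xi\otimes e_k.
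\]

\noindent(F2) \emph{Extension of representations} \cite[Proposition 2.10.2]{Dix}. If $\rho$ is a representation on $H$ of a $\ca$-subalgebra $\B\subseteq\A$, then there is a representation $\sigma$ of $\A$ on some $L\supseteq H$ with $\sigma(b)\xi=\rho(b)\xi$ for all $b\in\B$ and $\xi\in H$.

\smallskip
\noindent(F3) \emph{The $\ca$-envelope} \cite{Ham}. Let a unital operator algebra $\fA$ generate the $\ca$-algebra $\fD$. An ideal $\J$ of $\fD$ is a \emph{boundary ideal} if $\fD\to\fD/\J$ is completely isometric on $\fA$. The $\ca$-envelope of $\fA$ is the quotient of $\fD$ by the largest boundary ideal, the \emph{\v{S}ilov ideal}. In particular it is $\fD$ itself when $(0)$ is the only boundary ideal.

\section{Definitions}\label{definitions}

A \emph{left} (respectively \emph{right}) \emph{covariant pair} $(\pi,V)$ consists of a representation $\pi$ of $\C$ and a contraction $V$ on the same Hilbert space, satisfying the left (respectively right) covariance relation. Consider the algebras of finite sums $F=\sum_{n\geq0}\gd_n\otimes c_n$ and $G=\sum_{n\geq0}c_n\otimes\gd_n$, where $c_n\in\C$, with the products
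\begin{align*}
(\gd_n\otimes c)(\gd_m\otimes d)&=\gd_{n+m}\otimes\ga^m(c)d,\\
(c\otimes\gd_n)(d\otimes\gd_m)&=c\,\ga^n(d)\otimes\gd_{n+m}.
\end{align*}
We call their elements \emph{left} and \emph{right polynomials}. Left and right covariant pairs define, respectively, the homomorphisms
\[
(V\times\pi)(F)=\sum_nV^n\pi(c_n),\qquad(\pi\times V)(G)=\sum_n\pi(c_n)V^n.
\]
A $\nu\times\nu$ matrix of polynomials is a polynomial with coefficients in $M_\nu(\C)$. We use the same formulas for it, leaving ampliations understood.

\begin{definition}
Let $t$ be one of the types $\mathrm{contr}$, $\mathrm{is}$, $\text{co-is}$, $\mathrm{un}$. A pair $(\pi,V)$ has type $t$ if $V$ is, respectively, a contraction, an isometry, a co-isometry or a unitary. The \emph{semicrossed product} $\fA(\C,\ga,t)_l$ is the Hausdorff completion of the left polynomials in the matrix seminorms
\[
\nor{F}_t=\sup\{\nor{(V\times\pi)(F)}:(\pi,V)\text{ is left covariant of type }t\}.
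\]
Right polynomials and right covariant pairs define $\fA(\C,\ga,t)_r$ in the same way.
\end{definition}

In \cite{Kak} the polynomials are first completed in the $\ell^1$-norm. This gives the same operator algebras, because that norm dominates each $\nor{\cdot}_t$.

Write $t\mapsto t^*$ for the map on types that exchanges $\mathrm{is}$ with $\text{co-is}$ and fixes the other two. The following is a form of the duality in \cite[Section 2]{Kak}.

\begin{lemma}\label{duality}
The algebras $\fA(\C,\ga,t)_l$ and $\fA(\C,\ga,t^*)_r$ have the same $\ca$-envelope, in which each is the adjoint of the other.
\end{lemma}

\begin{proof}
A pair $(\pi,V)$ is right covariant of type $t^*$ exactly when $(\pi,V^*)$ is left covariant of type $t$. For $G=\sum c_n\otimes\gd_n$ put $G^\#=\sum\gd_n\otimes c_n^*$, with adjoints taken in $M_\nu(\C)$. The bijection $\#$ is conjugate linear and reverses products, and
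\[
(\pi\times V)(G)=\big((V^*\times\pi)(G^\#)\big)^*.
\]
So if $j$ identifies $\fA(\C,\ga,t)_l$ with a subalgebra $\fA$ of a $\ca$-algebra, then $G\mapsto j(G^\#)^*$ induces a completely isometric isomorphism of $\fA(\C,\ga,t^*)_r$ onto $\fA^*$. The algebras $\fA$ and $\fA^*$ generate the same $\ca$-algebra and have the same boundary ideals.
\end{proof}

\section{Semicrossed products over contractive and isometric pairs}\label{contractive}

Let $\theta$ be the canonical $*$-homomorphism from $\C$ to the multiplier algebra of $\ker\ga$. Thus $\theta(c)=0$ if and only if $c\ker\ga=(0)$. Put $\B=\C\oplus c_0(\theta(\C))$ and
\[
\beta(c,x_1,x_2,\dots)=(\ga(c),\theta(c),x_1,x_2,\dots).
\]
The endomorphism $\beta$ is injective, since $\ga(c)=0$ and $\theta(c)=0$ give $cc^*=0$. We identify $c\in\C$ with $(c,0,0,\dots)$, so that $\C\subseteq\B\subseteq\B_\infty\rtimes_{\beta_\infty}\bbZ$ and
\begin{equation}\label{eq:tail}
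\beta(c)-\ga(c)=(0,\theta(c),0,0,\dots).
\end{equation}
Let $p=(e,0,0,\dots)$ be the unit of $\C$, and set
\[
\fD=p(\B_\infty\rtimes_{\beta_\infty}\bbZ)p,\qquad v=Up,\qquad
\fA=\overline{\Span}\{v^nc:n\geq0,\ c\in\C\},
\]
where $v^0=p$. Since $cv=U\beta(c)p=U\ga(c)$, we have
\begin{equation}\label{eq:relations}
v^*v=p,\qquad cv=v\ga(c),\qquad v^*c=\ga(c)v^*\qquad(c\in\C).
\end{equation}
In particular $pv=vp=v$. Hence $v$ is an isometry in the unital $\ca$-algebra $\fD$, and $v^n=U^np=pU^np$ for $n\geq0$. Representing $\fD$ faithfully and unitally, we may view $(\id_\C,v)$ as a left covariant isometric pair.

\begin{lemma}\label{corner}
The corner $\fD$ is full, and
\[
\fD=\overline{\Span}\{v^kcv^{*m}:k,m\geq0,\ c\in\C\}.
\]
In particular $\fA$ generates $\fD$ as a $\ca$-algebra.
\end{lemma}

\begin{proof}
Applying powers of $\beta$ to \eqref{eq:tail} moves $\theta(c)$ to any position in the tail. So the closed span of the algebras $\beta_\infty^n(\C)=U^{-n}\C U^n$, $n\in\bbZ$, contains $\B$. It is invariant under $\beta_\infty^{-1}$, and hence equals $\B_\infty$. The crossed product is therefore the closed span of the elements $U^kcU^m$, with $k,m\in\bbZ$ and $c\in\C$. These lie in the ideal generated by $p$, so the corner is full. Moreover
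\[
p(U^kcU^m)p=(pU^kp)\,c\,(pU^mp),
\]
and each of the outer factors on the right is a power of $v$ or of $v^*$. The relations \eqref{eq:relations} bring such a product to the stated form.
\end{proof}

\begin{proposition}\label{inequality}
For every left covariant pair $(\pi,V)$ and all $c_0,\dots,c_N\in M_\nu(\C)$,
\[
\Big\Vert\sum_{n=0}^NV^n\pi(c_n)\Big\Vert\leq\Big\Vert\sum_{n=0}^Nv^nc_n\Big\Vert.
\]
\end{proposition}

\begin{proof}
Let the pair act on $H$. By (F2), the representation $(c,x_1,x_2,\dots)\mapsto\pi(c)$ of $\B$ extends to a representation $\sigma$ of $\B_\infty$ on some $L\supseteq H$. Then
\[
\sigma(\beta^k(c))\xi=\pi(\ga^k(c))\xi\qquad(c\in\C,\ k\geq0,\ \xi\in H).
\]
Let $W$ and $\widehat\sigma$ be as in (F1). Fix $0<r<1$, put $T=rV$ and $\Delta=(1-TT^*)^{1/2}$, and define
\[
K\colon H\to L\otimes\ell^2(\bbZ),\qquad K\xi=\sum_{k\geq0}\Delta T^{*k}\xi\otimes e_k.
\]
Since $\nor{T}<1$, for $n\geq0$ we have the telescoping sum
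\[
K^*W^nK=\sum_{k\geq0}T^{n+k}(1-TT^*)T^{*k}=T^n.
\]
The case $n=0$ says that $K$ is an isometry.

The covariance relation and its adjoint $T^*\pi(c)=\pi(\ga(c))T^*$ show that $\pi(\C)$ commutes with $TT^*$, and hence with $\Delta$. Thus $\pi(\ga^k(c))\Delta T^{*k}=\Delta T^{*k}\pi(c)$, that is, $\widehat\sigma(c)K=K\pi(c)$. Consequently
\[
\sum_nr^nV^n\pi(c_n)=K^*\Big(\sum_nW^n\widehat\sigma(c_n)\Big)K.
\]
The sum in parentheses is the image of $\sum_nU^nc_n=\sum_nv^nc_n$ under a representation, so its norm is at most $\nor{\sum_nv^nc_n}$. Now let $r\to1$.
\end{proof}

\begin{proposition}\label{boundary}
If $\J$ is an ideal of $\fD$ and the quotient map $\fD\to\fD/\J$ is isometric on $\fA$, then $\J=(0)$.
\end{proposition}

\begin{proof}
Let $q=p-vv^*$. By \eqref{eq:relations} this projection commutes with $\C$, and
\[
cq=c-v\ga(c)v^*=U\big(\beta(c)-\ga(c)\big)U^*\qquad(c\in\C).
\]
So $qa=a$ for $a\in\ker\ga$ and, by \eqref{eq:tail}, $cq=0$ whenever $c\ker\ga=(0)$. The space $\C q$ is closed, being the range of a $*$-homomorphism. As $qv=0$, Lemma \ref{corner} gives $q\fD q=\C q$.

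Let $x\in\J$, and write $qx^*xq=cq$ with $c\in\C$. For every $a\in\ker\ga$ we have
\[
ca=(cq)a\in\J\cap\fA=(0).
\]
Hence $cq=0$, and so $xq=0$. Thus $x=xvv^*$, which gives $\nor{x}=\nor{xv}$. Since $xv$ is again in $\J$, it follows that $\nor{x}=\nor{xv^n}$ for all $n\geq0$.

Now let $y$ be a finite sum of monomials $v^kdv^{*m}$ with $d\in\C$. For large $n$ we have $yv^n\in\fA$, and then
\[
\nor{yv^n}=\nor{yv^n+\J}\leq\nor{yv^n-xv^n}\leq\nor{x-y}.
\]
Therefore $\nor{x}=\nor{xv^n}\leq2\nor{x-y}$. Such $y$ are dense in $\fD$ by Lemma \ref{corner}, so $x=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{Kak}, \cite{KK2}}]\label{main contractive}
The map $\gd_n\otimes c\mapsto v^nc$ induces completely isometric isomorphisms of $\fA(\C,\ga,\mathrm{contr})_l$ and of $\fA(\C,\ga,\mathrm{is})_l$ onto $\fA$. Their $\ca$-envelope is the full corner
\[
p(\B_\infty\rtimes_{\beta_\infty}\bbZ)p.
\]
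This is also the $\ca$-envelope of $\fA(\C,\ga,\mathrm{contr})_r$ and of $\fA(\C,\ga,\textup{co-is})_r$.
\end{theorem}

\begin{proof}
The bound in Proposition \ref{inequality} holds for all contractive pairs and is attained by the isometric pair $(\id_\C,v)$. This proves the first assertion. By Lemma \ref{corner} the algebra $\fA$ generates the full corner $\fD$, and by Proposition \ref{boundary} the only boundary ideal is $(0)$. Lemma \ref{duality} gives the last assertion.
\end{proof}

\section{Semicrossed products over co-isometric and unitary pairs}\label{coisometric}

The remaining four algebras depend only on the injective system $(\C/\R_\ga,\dot\ga)$, for which the tail disappears.

\begin{theorem}[{\cite[Theorems 3.6 and 3.8]{Kak}}]\label{main coisometric}
The map $\gd_n\otimes c\mapsto U^n(c+\R_\ga)$ induces completely isometric isomorphisms of $\fA(\C,\ga,\textup{co-is})_l$ and of $\fA(\C,\ga,\mathrm{un})_l$ onto the same subalgebra of
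\[
(\C/\R_\ga)_\infty\rtimes_{(\dot\ga)_\infty}\bbZ=\C_\infty\rtimes_{\ga_\infty}\bbZ.
\]
This crossed product is their $\ca$-envelope, and also that of $\fA(\C,\ga,\mathrm{is})_r$ and of $\fA(\C,\ga,\mathrm{un})_r$.
\end{theorem}

\begin{proof}
If $(\pi,V)$ is left covariant and $VV^*=1$, then $\pi(c)=V^n\pi(\ga^n(c))V^{*n}$ for all $n$, so $\pi$ vanishes on $\R_\ga$. Hence the left covariant co-isometric (or unitary) pairs of $(\C,\ga)$ are exactly those of $(\C/\R_\ga,\dot\ga)$, composed with the quotient map. Passing to the quotient system therefore changes neither of the two left semicrossed products, and we may assume that $\ga$ is injective.

In that case $\theta=0$ and $(\B,\beta)=(\C,\ga)$. So $p$ is the unit of $\fD=\C_\infty\rtimes_{\ga_\infty}\bbZ$, and $v=U$. The pair $(\id_\C,v)$, which attains the bound in Proposition \ref{inequality}, is now unitary. Thus all four left semicrossed products equal $\fA$, and we conclude by Theorem \ref{main contractive} and Lemma \ref{duality}.
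\end{proof}

\section{An overview}\label{overview}

Theorems \ref{main contractive} and \ref{main coisometric} account for all eight semicrossed products. They also give the comparison between the two families made in \cite[Section 5]{Kak}.

\begin{corollary}
The identity map on left polynomials induces completely isometric isomorphisms between all four left semicrossed products if and only if $\ga$ is injective. In that case all eight semicrossed products have $\ca$-envelope $\C_\infty\rtimes_{\ga_\infty}\bbZ$.
\end{corollary}

\begin{proof}
The injective case was settled in the proof of Theorem \ref{main coisometric}. If $0\neq c\in\ker\ga$, then $\gd_0\otimes c$ has norm $\nor{c}$ in $\fA(\C,\ga,\mathrm{is})_l$ and is zero in $\fA(\C,\ga,\mathrm{un})_l$.
\end{proof}

No matrix norms appear in Proposition \ref{boundary}, so it gives more than the vanishing of the \v{S}ilov ideal.

\begin{corollary}
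For each of the eight semicrossed products, a representation of the $\ca$-envelope that is isometric on the semicrossed product is faithful.
\end{corollary}

\begin{proof}
In each case the inclusion in the $\ca$-envelope is $\fA\subseteq\fD$ or $\fA^*\subseteq\fD$, formed from $(\C,\ga)$ or from $(\C/\R_\ga,\dot\ga)$. A representation is isometric on $\fA^*$ exactly when it is isometric on $\fA$. Apply Proposition \ref{boundary} to its kernel.
\end{proof}

\begin{remark}
The choice of the tail enters Proposition \ref{boundary} only through the implication
\[
c\ker\ga=(0)\ \Longrightarrow\ c(p-vv^*)=0.
\]
This cannot be dispensed with. Take $\C=\bbC$, and replace $v$ by the unilateral shift $s$ and $\fD$ by the Toeplitz algebra. The compact operators form a boundary ideal, and their elements still satisfy $\nor{xs^n}\to0$. But this ideal contains $1-ss^*$, so right multiplication by $s$ is not isometric on it.
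\end{remark}

\end{document}
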